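\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}

\begin{document}

\title{Realizing Adams operations on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Adams operation $\psi^m$ on the cohomology of a flag manifold multiplies $H^{2i}$ by $m^i$. It is known to be induced by a self-map when $m$ is prime to the order of the Weyl group. For the Grassmannian of $k$-planes in $\C^n$ this order is $n!$.

We prove that it suffices for $m$ to be prime to $k!$, and that for $m\neq 0$ this condition is necessary once $n$ is large. The same holds for the isotropic Grassmannians of types $B$ and $C$ with $k\geq 2$.

\begin{description}
\item[2020 Mathematics Subject Classification:] 55S37 (14M15, 55R25, 55T15).
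\item[Key words and phrases:] Flag manifolds, self-maps, Euler classes, Adams filtration.
\end{description}
\end{abstract}

\begin{center}
\textbf{1. Introduction}
\end{center}

Let $X=G/H$ be a flag manifold: $G$ is a compact connected Lie group and $H$ is the centralizer of a torus. Duan and Zhao [DZ] computed the Steenrod operations on the Schubert classes of $X$, with a view to the attaching maps of the Schubert cells. A central question that depends on these attaching maps is the classification of the self-maps of $X$ (see [GH, KT] and the survey [DL]). Up to finite ambiguity it consists of two problems.

\begin{quote}
\textbf{Problem A.} \textsl{Find the endomorphisms of the ring $H^*(X;\Z)$.}

\textbf{Problem B.} \textsl{Decide which of them are induced by maps $X\to X$.}
\end{quote}

The basic endomorphisms are the \textsl{Adams operations}
\[
\psi^m(x)=m^ix,\qquad x\in H^{2i}(X),\quad m\in\Z .
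\]
Suppose that $X$ is a \textsl{generalized Grassmannian}, that is, $H^2(X)=\Z$. A self-map which acts on $H^2(X)$ by $m\neq0$ then induces $\psi^m$, up to a diffeomorphism coming from the Dynkin diagram. This was proved by Hoffman [Ho] for the Grassmannian $G_{n,k}$ of $k$-planes in $\C^n$, and by Duan, Huang and Zhao [DHZ, Theorem B] in general. Problem B thus takes the following form, which is Question (2) in the introduction of [DHZ].

\begin{quote}
\textbf{Problem C.} \textsl{Determine the set $D(X)$ of nonzero integers $m$ for which $\psi^m$ is induced by a self-map of $X$.}
\end{quote}

Steenrod operations give no obstruction here. By Fermat's theorem every $\psi^m$ commutes with them. What is required is a self-map of each skeleton that multiplies the attaching maps of the $2i$-cells by $m^i$, and this involves the attaching maps in full.

The general existence theorem known so far states that $m\in D(X)$ if $m$ is prime to the order of the Weyl group of $G$. It goes back to Friedlander [Fr$_2$] and Glover and Homer [GH]; see Lin [Li] for arbitrary $G$. Formality supplies in addition some highly divisible $m$, depending on $X$ [Su$_2$]. The maps in the existence theorem come from unstable Adams operations on $BG$, and Ishiguro [Is] showed that these do not exist for other nonzero $m$. For $G_{n,k}$ the condition is $(m,n!)=1$. A given $m\neq\pm1$ satisfies it for only finitely many $n$.

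We show that the size of the Weyl group is not what matters. For fixed $k$ and $m\neq0$ and all large $n$,
\[
m\in D(G_{n,k})\iff (m,k!)=1,
\]
and the implication from right to left holds for every $n$. For instance, every $G_{n,2}$ has a self-map acting on $H^2$ by any prescribed odd integer.

The main work lies in the construction of the maps at a prime $p$ with $k<p\leq n$. At such a prime the problem reduces to the vanishing of one Euler class in stable cohomotopy. This class involves stable stems up to about $2(k-1)(n-k)$, so it cannot be computed cell by cell. We prove instead that its Adams filtration is at least $n-k+1$, which places it above the vanishing line for the cohomology of the Steenrod algebra.

The Theorem is stated in Section 2. Section 3 contains the results on Euler classes, and Section 4 the proof of the Theorem. Section 5 gives examples.

\begin{center}
\textbf{2. The result}
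\end{center}

Let $G_n$ be one of $U(n)$, $SO(2n+1)$, $Sp(n)$, $SO(2n)$. We refer to these as types $A$, $B$, $C$, $D$.

\bigskip

\textbf{Definition 1.} For a sequence $\kappa=(k_1,\dots,k_t)$ of positive integers with sum $r$, put
\[
X_n(\kappa)=G_n/\big(U(k_1)\times\cdots\times U(k_t)\times G_{n-r}\big).
\]
Here $n\geq r$, and $n>r$ in type $A$.

\bigskip

Every flag manifold of a classical group has this form. In type $A$ one may take $G_{n-r}$ to be the largest block.

\bigskip

\textbf{Theorem.} \textsl{Let $r\geq2$ and let $m$ be a nonzero integer.}

\textsl{(i) In types $A$, $B$ and $C$, if $m$ is prime to $r!$, then $m\in D(X_n(\kappa))$ for every $n$.}

\textsl{(ii) In all four types, if $m$ has a prime factor $p\leq\max k_i$, then $m\notin D(X_n(\kappa))$ for all sufficiently large $n$.}

\bigskip

For $\kappa=(k)$ the two parts are complementary. Together with the results of [Ho, DHZ] quoted above they give the following answer to Problem C.

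\bigskip

\textbf{Corollary.} \textsl{Let $k\geq2$, and let $X_n$ run through one of the three series}
\[
\frac{U(n)}{U(k)\times U(n-k)},\quad
\frac{SO(2n+1)}{U(k)\times SO(2n-2k+1)},\quad
\frac{Sp(n)}{U(k)\times Sp(n-k)} .
\]
\textsl{For an integer $m\neq0$ the following are equivalent.}

\textsl{(a) $m$ is prime to $k!$.}

\textsl{(b) Every $X_n$ has a self-map inducing $\psi^m$.}

\textsl{(c) Infinitely many $X_n$ have a self-map acting on $H^2$ by $m$.}

\bigskip

\textbf{Remark 1.} Part (i) is the main result. Part (ii) is a finite-dimensional form of Ishiguro's theorem [Is], obtained by a compactness argument.

\bigskip

\textbf{Remark 2.} The Theorem does not determine $D(X)$ for each individual $X$. The bound on $n$ in (ii) depends on $m$ and $\kappa$, and we make it explicit only for $G_{n,2}$ (Example 1). We prove no existence result in type $D$, for quadrics, or for the exceptional groups. When $t>1$ the primes $p$ with $\max k_i<p\leq r$ are left open.

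\begin{center}
\textbf{3. Preliminaries on stable Euler classes}
\end{center}

In this section $p$ is an odd prime and all spectra are localized at $p$. We write $\SSS$ for the sphere spectrum and $I$ for the fiber of the unit $\SSS\to H\F_p$. A map $E\to E'$ has \textsl{Adams filtration} $\geq s$ if it lifts to $I^{\wedge s}\wedge E'$. A map which is zero in mod $p$ homology has filtration $\geq1$. Lower bounds for filtration add under composition and smash product.

\bigskip

\textbf{Definition 2.} Let $\zeta$ be a real vector bundle over a finite complex $B$, and let $B^{-\zeta}$ be the Thom spectrum of $-\zeta$. The \textsl{stable Euler class} of $\zeta$ is the composite
\[
\gamma(\zeta):B^{-\zeta}\to\Sigma^\infty B_+\to\SSS
\]
of the map given by the zero section and the collapse of $B$ to a point (see [CJ]).

\bigskip

Equivalently, $\gamma(\zeta)$ is the section $b\mapsto0$ of the bundle with fibers $\Omega^\infty(\SSS\wedge S^{\zeta_b})$, where the sphere $S^{\zeta_b}=\zeta_b\cup\{\infty\}$ is based at $\infty$. The class is natural and multiplicative. If $\zeta$ is oriented, its image in $H^0(B^{-\zeta};\Z_{(p)})$ corresponds to the ordinary Euler class $e(\zeta)$ under the Thom isomorphism.

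Let $F$ be $\C$ or $\HH$, and write $\dim_{\mathbb R}F=2v$, so that $v=1$ or $2$. For a right $F$-vector bundle $\xi$ let $P(\xi)$ be its projective bundle. Let $\lambda$ be the bundle over $P(\xi)$ whose fiber at a line $\ell$ is $\mathrm{Hom}_F(\ell,F)$. It is oriented, of real rank $2v$. We study $\gamma(n\lambda)$, where $n\lambda$ is the sum of $n$ copies of $\lambda$. The key estimate is Lemma 2.

\bigskip

A \textsl{filtered spectrum} is a sequence $E=(E_0\to E_1\to\cdots)$. Filtered spectra have the usual symmetric monoidal product
\[
(E\otimes E')_c=\mathop{\mathrm{hocolim}}_{a+b\leq c}E_a\wedge E'_b .
\]
Put $R=(I\to\SSS=\SSS=\cdots)$. Then $(R^{\otimes N})_0=I^{\wedge N}$, and $(R^{\otimes N})_c=\SSS$ for $c\geq N$.

\bigskip

\textbf{Lemma 1.} \textsl{For $0\leq c\leq N$ the map $(R^{\otimes N})_c\to\SSS$ has Adams filtration $\geq N-c$.}

\textbf{Proof.} It suffices to show that $(R^{\otimes N})_c\to(R^{\otimes N})_{c+1}$ is zero in mod $p$ homology for $c<N$. Smashing with $H\F_p$ is a monoidal functor from filtered spectra to the derived category of filtered complexes over $\F_p$. The map $H_*(I)\to H_*(\SSS)$ is zero, so this functor takes $R$ to $R'\oplus R''$, where
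\[
R'=(0\to\F_p=\F_p=\cdots),\qquad R''=(H_*(I)\to0\to0\to\cdots).
\]
The $N$-th power of $R'\oplus R''$ is the sum of $(R')^{\otimes N}$ and of terms of the form $R''\otimes E$. The first vanishes at the stages $c<N$. The $c$-th stage of $R''\otimes E$ is $H_*(I)\otimes(E_c/E_{c-1})$, and its map to the next stage factors through $H_*(I)\otimes(E_c/E_c)=0$. $\square$

\bigskip

\textbf{Lemma 2.} \textsl{Let $L_1,\dots,L_r$ be complex line bundles over a finite complex $B$, and let $\xi=\bigoplus_iL_i^{\otimes p}\otimes_\C F$. For $n\geq r$ the class $\gamma(n\lambda)$ on $P=P(\xi)$ has Adams filtration $\geq v(n-r+1)$.}

\textbf{Proof.} The $r$ summands of $\xi$ give disjoint sections of $P\to B$. Let $A\subset P$ be their union. On the $i$-th section $\lambda$ is isomorphic, as a real bundle, to the sum of $v$ copies of the dual of $L_i^{\otimes p}$. The first Chern class of this line bundle is zero mod $p$, so its stable Euler class has filtration $\geq1$. Hence
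\begin{equation}
\gamma(\lambda|_A)\ \text{ has filtration }\geq v. \tag{3.1}
\end{equation}
Let $Z\subset P^n$ be the set of $n$-tuples with at most $r-1$ entries outside $A$.

\medskip

\textsl{Step 1. The diagonal $P\to P^n$ is homotopic to a map into $Z$.} This is a variant of the fat wedge argument of Lusternik--Schnirelmann theory.

Let $\Delta$ be the standard simplex with $r$ vertices, and give $\Delta^n=\Delta\times\cdots\times\Delta$ the product cell structure. There is a cellular map $g=(g_1,\dots,g_n):\Delta\to\Delta^n$ with $g(\sigma)\subset\sigma^n$ for every face $\sigma$. It is built by induction on $j=\dim\sigma$, since the $j$-skeleton of $\sigma^n$ is $(j-1)$-connected.

Choose metrics on the $L_i$. Write a point of $P$ as $x=[z_1:\cdots:z_r]$ with $\sum|z_i|^2=1$, and put $\mu(x)=(|z_i|^2)_i\in\Delta$. If $a\in\Delta$ satisfies $a_i=0$ whenever $z_i=0$, let $x(a)$ be the point of the same fiber with coordinates $\sqrt{a_i}\,z_i/|z_i|$, read as $0$ when $a_i=0$. Define
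\[
h_j(x,\tau)=x\big((1-\tau)\mu(x)+\tau g_j(\mu(x))\big),\qquad 0\leq\tau\leq1 .
\]
This is well defined and continuous because $g_j$ is continuous and preserves faces. At $\tau=0$ the map $(h_1,\dots,h_n)$ is the diagonal. The point $g(\mu(x))$ lies in a cell of dimension $\leq r-1$, so at most $r-1$ of the $g_j(\mu(x))$ fail to be vertices. Thus at $\tau=1$ the image lies in $Z$.

\medskip

\textsl{Step 2. The stable Euler class of $\lambda^{\times n}=\lambda\times\cdots\times\lambda$ on $Z$ has filtration $\geq v(n-r+1)$.}

Let $E$ be the filtered spectrum with $E_c=A^{-\lambda}$ for $c<v$ and $E_c=P^{-\lambda}$ for $c\geq v$. By (3.1) there is a homotopy commutative square
\[
\begin{array}{ccc}
A^{-\lambda}&\longrightarrow&P^{-\lambda}\\
\downarrow&&\quad\downarrow{\scriptstyle\gamma(\lambda)}\\
I^{\wedge v}&\longrightarrow&\SSS .
\end{array}
\]
The bottom row is the map from stage $0$ to stage $v$ of $R^{\otimes v}$. Since $E$ is constant below stage $v$ and from stage $v$ on, the square and a choice of homotopy define a map $E\to R^{\otimes v}$. Its $n$-th power $E^{\otimes n}\to R^{\otimes vn}$ is, at all large stages, the class $\gamma(\lambda^{\times n})$ on $P^n$.

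The inclusion $A\subset P$ is a cofibration. So $Z$ is the homotopy colimit of the products of copies of $A$ and $P$ with at most $r-1$ factors $P$. Therefore
\[
Z^{-\lambda^{\times n}}\simeq(E^{\otimes n})_{v(r-1)} .
\]
It follows that $\gamma(\lambda^{\times n}|_Z)$ factors through $(R^{\otimes vn})_{v(r-1)}\to\SSS$, and Lemma 1 applies.

\medskip

The bundle $n\lambda$ is the pullback of $\lambda^{\times n}$ along the diagonal, so the two steps prove the lemma. $\square$

\bigskip

Let $\mathcal A$ be the mod $p$ Steenrod algebra. We use the odd primary form of Adams' vanishing theorem ([Lv], [Ra, Theorem 3.4.5]):
\begin{equation}
\mathrm{Ext}_{\mathcal A}^{s,s+j}(\F_p,\F_p)=0\quad\text{for}\quad0<j<(2p-2)s-2. \tag{3.2}
\end{equation}

\textbf{Lemma 3.} \textsl{Let $M$ be a finite spectrum whose mod $p$ cohomology lies in even degrees less than $(2p-2)s-2$. If $\gamma:M\to\SSS$ has Adams filtration $\geq s$ and its image in $H^0(M;\Z_{(p)})$ is zero, then $\gamma=0$.}

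\textbf{Proof.} Let $\beta\in\mathcal A$ be the Bockstein. For a finite $\mathcal A$-module $Q$ concentrated in even degrees less than $(2p-2)s-2$, and for $s'\geq s$, consider the map
\begin{equation}
\mathrm{Ext}_{\mathcal A}^{s',s'}(\F_p,Q)\to\mathrm{Ext}_{\mathcal A}^{s',s'}(\mathcal A/\mathcal A\beta,Q) \tag{3.3}
\end{equation}
induced by $\SSS\to H\Z_{(p)}$. We claim that it is injective. Since $\beta$ acts trivially on $Q$, change of rings identifies the target with the degree $0$ part of $Q$. It is thus an exact functor of $Q$. The source is exact in the middle. Filtering $Q$ by degree, we are reduced to the case where $Q$ is $\F_p$ in a single degree $j$. The source is then $\mathrm{Ext}_{\mathcal A}^{s',s'+j}(\F_p,\F_p)$. It vanishes for $j<0$, and for $j>0$ by (3.2). For $j=0$ the map (3.3) is an isomorphism. This proves the claim.

Suppose that $\gamma\neq0$. It has some finite filtration $s'\geq s$, and is represented in the Adams spectral sequence by a nonzero element of the source of (3.3), with $Q=H^*(M;\F_p)$. The image of this element is nonzero. The Adams spectral sequence for maps $M\to H\Z_{(p)}$ is concentrated in even stems, so it has no differentials. Hence the image of $\gamma$ in $H^0(M;\Z_{(p)})$ is nonzero, a contradiction. $\square$

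\bigskip

Let $K=U(r)$ if $F=\C$, and $K=Sp(r)$ if $F=\HH$. Let $V$ be the Stiefel manifold of linear isometries $F^r\to F^n$. We assume $n\geq r$, and $n>r$ if $F=\C$, so that $V$ is simply connected. The Grassmannian $Y=V/K$ has dimension $2vr(n-r)$, and the map $Y\to BK$ has homotopy fiber $V$.

In the metastable range, linear embeddings of vector bundles are classically detected by a stable Euler class on the projective bundle (cf. [Ja, CJ]). After localization at a prime $p>r$, the range in which this works includes the dimension of $Y$.

\bigskip

\textbf{Lemma 4.} \textsl{Let $p>r$. Let $B$ be a finite complex such that $H^j(B;\pi)=0$ for all $j>2vr(n-r)$ and all $\Z_{(p)}$-modules $\pi$, taken as constant coefficients. Let $\xi$ be an $F$-bundle of rank $r$ over $B$. If $\gamma(n\lambda)=0$ on $P(\xi)$, then the map $B\to BK_{(p)}$ classifying $\xi$ lifts to $Y_{(p)}$.}

\textbf{Proof.} For $0\leq j\leq r$ let $V_j$ be the space of linear isometries $F^j\to F^n$. Let $\Gamma_j$ be the space of null-homotopies of $\gamma(n\lambda)$ on $P(F^j)$. Thus $\Gamma_j$ is the space of sections of a bundle over $P(F^j)$, whose fiber $\Lambda$ is the space of paths from $0$ to $\infty$ in $\Omega^\infty(\SSS\wedge S^{2vn})$. We have $\Lambda\simeq\Omega^\infty(\SSS\wedge S^{2vn-1})$.

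An isometry $F^j\to F^n$ restricts to a nonzero linear map on each line. It therefore gives a nowhere zero section of $n\lambda$, and scaling this section from $0$ to $\infty$ gives a point of $\Gamma_j$. We obtain maps $V_j\to\Gamma_j$ that commute with the restriction fibrations $V_j\to V_{j-1}$ and $\Gamma_j\to\Gamma_{j-1}$.

Put $q=2v(n-j+1)-1$; note that $q\geq3$. The fiber of $V_j\to V_{j-1}$ over the standard inclusion is the unit sphere $S^q$ of $F^{n-j+1}$. The space $P(F^j)$ is obtained from $P(F^{j-1})$ by attaching the cell
\[
\{(z,a)\in F^{j-1}\times\mathbb R:\ a\geq0,\ |z|^2+a^2=1\}.
\]
So the fiber of $\Gamma_j\to\Gamma_{j-1}$ is $\Omega^{2v(j-1)}\Lambda\simeq\Omega^\infty(\SSS\wedge S^q)$. On this cell a point $w\in S^q$ gives the map $(z,a)\mapsto(z,aw)$ to $S^{2vn-1}$. This is the usual description of $S^{2vn-1}$ as an iterated suspension of $S^q$. Hence the map of fibers is, up to sign, the stabilization $S^q\to\Omega^\infty(\SSS\wedge S^q)$.

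By Serre's theorem on the double suspension [Se], the stabilization of an odd sphere $S^q$ is $(p(q+1)-3)$-connected after localization at $p$. Induction on $j$ shows that $\Gamma=\Gamma_r$ is simply connected and that $V\to\Gamma$ is $p$-locally $c$-connected, where
\[
c=2vp(n-r+1)-3\geq2vr(n-r).
\]

The map $V\to\Gamma$ is $K$-equivariant. Passing to Borel constructions and localizing, we get a $c$-connected map
\[
Y_{(p)}\to(\Gamma_{hK})_{(p)}
\]
of simply connected spaces over $BK_{(p)}$. A null-homotopy of $\gamma(n\lambda)$ on $P(\xi)$ is a section of the bundle over $B$ with fiber $\Gamma$ associated to $\xi$. In other words, it lifts the classifying map of $\xi$ to $\Gamma_{hK}$. The obstructions to lifting further to $Y_{(p)}$ lie in groups $H^{j+1}(B;\pi)$ with $j\geq c$ and with constant $p$-local coefficients. These groups are zero. $\square$

\begin{center}
\textbf{4. Proof of the Theorem}
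\end{center}

We begin with a standard reduction to one prime at a time, which rests on Sullivan's work. Write $X_p$ for the $p$-completion of $X$.

\bigskip

\textbf{Lemma 5.} \textsl{Let $X=G/H$ be a flag manifold and $m\neq0$. Suppose that for each prime $p\mid m$ some self-map of $X_p$ induces $\psi^p$ on $H^*(X;\Z_p)$. Then $m\in D(X)$.}

\textbf{Proof.} The variety $X$ and its Schubert varieties are defined over $\Q$. The absolute Galois group of $\Q$ acts on $X_\ell$ for each prime $\ell$, and it acts on $H^{2i}(X;\Z_\ell)$ through the $i$-th power of the cyclotomic character or of its inverse [Su$_1$]. So $\psi^u$ is realized on $X_\ell$ for every unit $u\in\Z_\ell^\times$. With the hypothesis, this gives for every $\ell$ a map $X\to X_\ell$ inducing $\psi^m$. Since $X$ is formal, there is also a map $X\to X_\Q$ inducing $\psi^m$ [Su$_2$].

The space $X$ is the homotopy pullback of $X_\Q\to X_{\mathbb A}\leftarrow\prod X_\ell$, where $X_{\mathbb A}$ is the rationalization of $\prod X_\ell$ [Su$_1$]. Its homotopy groups are $\pi_*(X)\otimes\mathbb A$, with $\mathbb A=\widehat{\Z}\otimes\Q$. It remains to show that the two resulting maps $g,g':X\to X_{\mathbb A}$ are homotopic.

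A class $x\in H^{2i}(X;\Z)$ is a map $X\to K(\Z,2i)$, and so gives a map $x_{\mathbb A}:X_{\mathbb A}\to K(\mathbb A,2i)$. Both $g$ and $g'$ pull $x_{\mathbb A}$ back to $m^ix$. The classes $x_{\mathbb A}$ together detect $\pi_{2i}(X_{\mathbb A})$. Indeed $\pi_{2i}(G)\otimes\Q=0$, so $\pi_{2i}(X)\otimes\Q$ injects into $\pi_{2i}(BH)\otimes\Q$, which injects into $H_{2i}(BH;\Q)$.

Now $X$ has only even cells. If $g$ and $g'$ agree on the $(2i-2)$-skeleton, their difference class in $H^{2i}(X;\pi_{2i}(X_{\mathbb A}))$ is killed by every $x_{\mathbb A}$ and is therefore zero. By induction $g\simeq g'$. $\square$

\bigskip

\textbf{Proof of (i).} Put $X=X_n(\kappa)$. By Lemma 5 it suffices to realize $\psi^p$ on $X_p$ for each prime $p>r$. Such a prime is odd.

Type $B$ reduces to type $C$ by an argument of Friedlander [Fr$_1$, Fr$_2$]. In characteristic $2$ the special isogeny gives a universal homeomorphism between corresponding flag varieties of these two types. Their \'etale homotopy types agree, and hence the complex flag manifolds have equivalent $p$-completions for odd $p$.

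We therefore take $F=\C$ in type $A$ and $F=\HH$ in type $C$, and use the notation $K$, $V$, $Y$ of Lemma 4. Then $X=V/K'$, where $K'=\prod U(k_i)\subset K$.

\medskip

\textsl{Step 1. The bundle.} Let $T\subset K$ be the diagonal torus, $N$ its normalizer, and $N'=N\cap K'$. The group $N$ consists of the monomial matrices with nonzero entries in $S^1$ if $F=\C$, and in $S^1\cup S^1\mathbf j$ if $F=\HH$. Apply $z\mapsto z^p$ and $z\mathbf j\mapsto z^p\mathbf j$ to these entries. As $p$ is odd, this defines a homomorphism $\varphi:N\to N$. It preserves $N'$ and is the $p$-th power map on $T$.

The Weyl groups of $K$ and $K'$ have order prime to $p$. So $K/N$ and $K'/N'$ have the $\Z_{(p)}$-homology of a point, and the projections
\begin{equation}
B=V/N\to Y,\qquad V/N'\to X \tag{4.1}
\end{equation}
are $\Z_{(p)}$-homology isomorphisms. In particular $B$ satisfies the hypothesis of Lemma 4.

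Let $\xi$ be the $F$-bundle over $B$ classified by
\[
B\to BN\xrightarrow{B\varphi}BN\to BK .
\]
Its pullback to the finite cover $\widetilde B=V/T$ is $\widetilde\xi=\bigoplus L_i^{\otimes p}\otimes_\C F$, where the $L_i$ are the tautological complex line bundles. Put $P=P(\xi)$, $\widetilde P=P(\widetilde\xi)$ and $M=P^{-n\lambda}$. We check that $\gamma=\gamma(n\lambda):M\to\SSS$ satisfies the hypotheses of Lemma 3 with
\[
s=v(n-r+1).
\]

\textsl{Step 2. The filtration.} The covering $\widetilde P\to P$ has degree prime to $p$. The composite $M\to\widetilde P^{-n\lambda}\to M$ of the transfer and the projection multiplies homology by this degree, so it is a $p$-local equivalence. By Lemma 2 the pullback of $\gamma$ to $\widetilde P^{-n\lambda}$ has filtration $\geq s$. Hence so has $\gamma$.

\medskip

\textsl{Step 3. The degrees.} By (4.1), the Leray--Hirsch theorem and the Thom isomorphism, $H^*(M;\Z_{(p)})$ is free and lies in even degrees at most
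\[
2vr(n-r)+2v(r-1)-2vn=2v\big((r-1)(n-r)-1\big).
\]
Since $p-1\geq r$, this is less than $(2p-2)s-2$.

\medskip

\textsl{Step 4. The ordinary Euler class.} Let $y=e(\lambda)$. We must show that $y^n=0$ in $H^*(P;\Z_{(p)})$. This ring is torsion free, so it embeds in $H^*(\widetilde P;\Q)$.

Consider first the tautological bundle $\xi_1=\bigoplus L_i\otimes_\C F$ over $\widetilde B$. Let $u_i\in H^{2v}(\widetilde B;\Q)$ be the restriction of $e(\lambda)$ to the $i$-th section of $P(\xi_1)$. Then $u_i=\pm c_1(L_i)^v$, with a universal sign. The open sets $\{z_i\neq0\}$ cover $P(\xi_1)$ and deformation retract onto these sections. Therefore
\[
H^*(P(\xi_1);\Q)=H^*(\widetilde B;\Q)[y]\Big/\prod_i(y-u_i).
\]
In this ring $y^n=0$, because the inclusion $\xi_1\subset F^n$ gives a nowhere zero section of $n\lambda$. In the same way
\[
H^*(\widetilde P;\Q)=H^*(\widetilde B;\Q)[y]\Big/\prod_i(y-p^vu_i).
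\]
The substitution $y\mapsto p^vy$ is an isomorphism from the second ring to the first. So $y^n=0$ in the second ring as well.

\medskip

\textsl{Step 5. The map.} Lemma 3 now gives $\gamma=0$. By Lemma 4 the classifying map of $\xi$ lifts to a map $B\to Y_{(p)}$. The two composites
\[
V/N'\to B\to Y_{(p)},\qquad V/N'\to BN'\xrightarrow{B\varphi}BN'\to BK'_{(p)}
\]
become homotopic in $BK_{(p)}$. Since $X_{(p)}$ is the homotopy pullback of
\[
Y_{(p)}\to BK_{(p)}\leftarrow BK'_{(p)},
\]
they define a map $V/N'\to X_{(p)}$. By (4.1) it factors through a self-map $f$ of $X_{(p)}$.

On $H^{2i}(BN';\Q)\subset H^{2i}(BT;\Q)$ the map $B\varphi$ acts by $p^i$. So $f^*=\psi^p$ on the image of $H^*(BK';\Q)$, and in types $A$ and $C$ this image is all of $H^*(X;\Q)$. The cohomology of $X$ is torsion free, so $f$ induces $\psi^p$ with $\Z_{(p)}$-coefficients. Its $p$-completion is the required map. $\square$

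\bigskip

\textbf{Proof of (ii).} Let $k=\max k_i$, let $p\leq k$ be a prime dividing $m$, and let $q$ be the largest power of $p$ dividing $m$. Let $\Pi=C_q\wr C_p\subset U(p)\subset U(k)$ be the $p$-group generated by a cyclic permutation matrix and the group $\Pi_0$ of diagonal matrices of order dividing $q$. Write $\chi$ for the character of $\Pi\subset U(k)$.

We claim that the virtual character $\psi^m\chi(g)=\chi(g^m)$ is not the character of a representation. Let $\delta(g)$ be the product of the nonzero entries of $g$. Then $\theta=\delta^{m/p}$ is a linear character of $\Pi$ which is nontrivial on $\Pi_0$. For $g\in\Pi_0$ we have $g^m=1$. For $g\notin\Pi_0$ the element $g^p\in U(p)$ is the scalar $\delta(g)$, so $g^m$ is the scalar $\theta(g)$. If $\rho$ is the regular character of $\Pi/\Pi_0$, it follows that
\[
\psi^m\chi=(k-p)+\rho+\theta\cdot(p-\rho).
\]
For a nontrivial linear character $\omega$ of $\Pi/\Pi_0$, the multiplicity of $\theta\omega$ on the right is $-1$. This proves the claim.

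Suppose now that $m\in D(X_n(\kappa))$ for infinitely many $n$. Choose a model of $B\Pi$ with finite skeleta $B_j$. The fiber $G_n/G_{n-r}$ of $X_n(\kappa)\to\prod BU(k_i)$ becomes arbitrarily highly connected as $n$ grows. So, given $j$, for all large $n$ there is a map $h:B_j\to X_n(\kappa)$ which pulls the tautological $k$-plane bundle $\eta$ back to the bundle of $\chi$.

Take such an $n$ for which a self-map $f$ induces $\psi^m$. The classes $f^*[\eta]$ and $\psi^m[\eta]$ in $K(X_n(\kappa))$ have the same Chern character, and so are equal. Thus $h^*f^*\eta$ is a $k$-plane bundle on $B_j$ whose $K$-theory class is that of $\psi^m\chi$.

Let $\mathcal S_j$ be the set of isomorphism classes of $k$-plane bundles on $B_j$ with this $K$-theory class. We have shown that it is nonempty. For odd $j$ it is finite, since all the groups $H^i(B_j;\pi_iBU(k))$ are then finite. The inverse limit of these sets is therefore nonempty, and an element of it is represented by a map $B\Pi\to BU(k)$.

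By Dwyer and Zabrodsky [DwZ], every map from the classifying space of a finite $p$-group to $BU(k)$ is induced by a representation. By Atiyah [At], the map $R(\Pi)\to\varprojlim K(B_j)$ is injective for a finite $p$-group. The representation just obtained therefore has character $\psi^m\chi$. This contradicts the claim and completes the proof. $\square$

\begin{center}
\textbf{5. Applications}
\end{center}

\textbf{Example 1.} \textsl{The Grassmannian of $2$-planes.} By the Theorem every odd integer lies in $D(G_{n,2})$. For even $m$ the bound in (ii) can be made explicit. Let $j$ be the largest power of $2$ dividing $m$. Then
\[
m\notin D(G_{n,2})\quad\text{for}\quad n\geq2j+2 .
\]
Indeed, for such $n$ we have $\HH P^j\subset G_{n,2}$. If $f$ induces $\psi^m$ and $\eta$ is the tautological bundle, the restriction of $f^*\eta$ to $\HH P^j$ has $c_1=0$. It is therefore classified by a self-map of $\HH P^j$, which acts on $H^4$ by $m^2$. Since $j$ is even, a theorem of Feder and Gitler [FG] says that the number
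\[
\frac1{(2j)!}\prod_{i=0}^{j-1}(m^2-i^2)=\frac{|m|}{2j}\binom{|m|+j-1}{2j-1}
\]
is an integer. But both $|m|/j$ and the binomial coefficient are odd. In particular, for $n\geq6$ an integer not divisible by $4$ lies in $D(G_{n,2})$ if and only if it is odd.

\bigskip

\textbf{Example 2.} \textsl{The Frobenius map.} In characteristic $p$ the Frobenius endomorphism of the Grassmannian induces $\psi^p$ on its Chow ring. For $2\leq k\leq n-2$ no holomorphic self-map of the complex Grassmannian does so [PS]. By the Corollary, a continuous self-map with this effect exists for all $n$ exactly when $p>k$. For such a map $f$, the Lefschetz number of the iterate $f^a$ is the number of $k$-planes in $\F_{p^a}^{\,n}$.

\bigskip

\textbf{Example 3.} \textsl{Vector bundles.} Let $\eta$ be a complex $k$-plane bundle over a CW complex of any dimension, and suppose that $\eta$ embeds in the trivial bundle $\C^n$, where $n>k\geq2$. Let $m$ be prime to $k!$. Composing the classifying map with a self-map of $G_{n,k}$ shows that the $K$-theory class $\psi^m[\eta]$ is again represented by a $k$-plane subbundle of $\C^n$. If $\eta=L_1\oplus\cdots\oplus L_k$ is a sum of line bundles, the case $\kappa=(1,\dots,1)$ of the Theorem gives more: the bundle $L_1^{\otimes m}\oplus\cdots\oplus L_k^{\otimes m}$ itself embeds in $\C^n$.

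\begin{center}
\textbf{References}
\end{center}

[At] M. F. Atiyah, Characters and cohomology of finite groups, Publ. Math. IH\'ES 9 (1961), 23--64.

[CJ] M. C. Crabb and I. M. James, Fibrewise homotopy theory, Springer, London, 1998.

[DHZ] H. Duan, R. Huang and X. Zhao, A classification of self-maps of generalized Grassmannians, arXiv:2608.25355.

[DL] H. Duan and X. Lin, Homotopic classification of self-maps of homogeneous spaces (in Chinese), Sci. Sin. Math. 49 (2019), 1293--1302.

[DZ] H. Duan and X. Zhao, A unified formula for Steenrod operations in flag manifolds, Compositio Math. 143 (2007), 257--270.

[DwZ] W. G. Dwyer and A. Zabrodsky, Maps between classifying spaces, in: Algebraic topology, Barcelona 1986, Lecture Notes in Math. 1298, Springer, 1987, 106--119.

[FG] S. Feder and S. Gitler, Mappings of quaternionic projective spaces, Bol. Soc. Mat. Mexicana 18 (1973), 33--37.

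[Fr$_1$] E. M. Friedlander, Exceptional isogenies and the classifying spaces of simple Lie groups, Ann. of Math. 101 (1975), 510--520.

[Fr$_2$] E. M. Friedlander, Maps between localized homogeneous spaces, Topology 16 (1977), 205--216.

[GH] H. Glover and W. Homer, Self-maps of flag manifolds, Trans. Amer. Math. Soc. 267 (1981), 423--434.

[Ho] M. Hoffman, Endomorphisms of the cohomology of complex Grassmannians, Trans. Amer. Math. Soc. 281 (1984), 745--760.

[Is] K. Ishiguro, Unstable Adams operations on classifying spaces, Math. Proc. Cambridge Philos. Soc. 102 (1987), 71--75.

[Ja] I. M. James, The topology of Stiefel manifolds, London Math. Soc. Lecture Note Ser. 24, Cambridge Univ. Press, 1976.

[KT] S. Kaji and S. Theriault, Suspension splittings and self-maps of flag manifolds, Acta Math. Sin. (Engl. Ser.) 35 (2019), 445--462.

[Li] X. Lin, Geometric realization of Adams maps, Acta Math. Sin. (Engl. Ser.) 27 (2011), 863--870.

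[Lv] A. Liulevicius, Zeroes of the cohomology of the Steenrod algebra, Proc. Amer. Math. Soc. 14 (1963), 972--976.

[PS] K. H. Paranjape and V. Srinivas, Self maps of homogeneous spaces, Invent. Math. 98 (1989), 425--444.

[Ra] D. C. Ravenel, Complex cobordism and stable homotopy groups of spheres, 2nd ed., AMS Chelsea, 2004.

[Se] J.-P. Serre, Groupes d'homotopie et classes de groupes ab\'eliens, Ann. of Math. 58 (1953), 258--294.

[Su$_1$] D. Sullivan, Genetics of homotopy theory and the Adams conjecture, Ann. of Math. 100 (1974), 1--79.

[Su$_2$] D. Sullivan, Infinitesimal computations in topology, Publ. Math. IH\'ES 47 (1977), 269--331.

\end{document}
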